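\documentclass[aps,preprint,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsfonts,amsthm,bm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Invariants of $S$-expanded Lie algebras and the most general action
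for expanded Chern--Simons gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the resonant $S$-expansions of a semisimple Lie algebra
$\g=V_0\oplus V_1$ obey a dichotomy. If the decomposition comes from a diagram
automorphism, the expanded tensors of $\g$ freely generate all symmetric invariant
tensors, for every semigroup whose algebra has a unit. For any other symmetric
decomposition, one fixed semigroup of order 47 gives a Lie algebra with an invariant
metric whose invariant tensors and Casimir operators are not finitely generated.
The anti-de~Sitter algebra is of the first kind in odd dimensions, and this
determines the most general Chern--Simons action for each of its expansions.
In even dimensions it is of the second kind. There we describe the whole ring of
invariants and find a necessary and sufficient condition for it to be free.
\end{abstract}

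\maketitle

\section{Introduction}

In Ref.~\cite{Dia12}, D\'{\i}az \emph{et al.}\ studied the semi-simple extended
Poincar\'e (SSEP) algebra of Soroka and Soroka~\cite{Sor06}, whose translations
close on an additional tensor generator,
\begin{equation}
[\bm P_a,\bm P_b]=\bm Z_{ab},\qquad
[\bm Z_{ab},\bm P_c]=\eta_{bc}\bm P_a-\eta_{ac}\bm P_b .
\end{equation}
They derived it from the anti-de~Sitter (AdS) algebra $\so(D-1,2)$ by
$S$-expansion~\cite{Iza06}. They also proved that a quadratic Casimir operator
$C^{AB}\bm T_A\bm T_B$ passes to the expanded algebra as
\begin{equation}
\bm C=m^{\alpha\beta}C^{AB}\,\bm T_{(A,\alpha)}\bm T_{(B,\beta)},\qquad
m_{\alpha\beta}=\alpha_\gamma K_{\alpha\beta}{}^{\gamma},
\label{eq:quad}
\end{equation}
whenever the metric $m_{\alpha\beta}$, built from the two-selector of $S$, is
invertible. Finally, they wrote down a three-parameter Chern--Simons (CS) action in
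$2+1$ dimensions and suggested that it is the most general one.

Many other expansions of the AdS algebra have been used in
gravity~\cite{Iza09,Con16,Dur19}. A recent study treats the CS theories of six of
them in $D=3$~\cite{Dur26}. The expansion method supplies \emph{some} invariant
tensors for these algebras but, as stressed in Ref.~\cite{And13}, it does not
classify them.

Classifications are available for special families of coefficient algebras.
Ra\"{\i}s and Tauvel~\cite{Rai92} found the invariants of
$\g\otimes\CC[\lambda]/(\lambda^N)$, and Macedo and Savage~\cite{Mac19} extended
this to several truncated variables. For resonant subalgebras the closest result is
due to Panyushev~\cite{Pan09}. It concerns one truncated variable, and shows that
the adjoint invariants form a free algebra when $V_0$ contains a regular nilpotent
element of $\g$. Further results in one variable can be found in Ref.~\cite{Pan25}.
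For general coefficient algebras, the structure of the Casimir invariants of such
subalgebras is posed as an open problem in section~1.3 of Ref.~\cite{Mac19}.

Our aim is to treat tensors of every rank and every semigroup whose algebra has a
unit. Let $\theta$ be the automorphism of $\g$ equal to $(-1)^p$ on $V_p$. We prove
the following.
\begin{enumerate}
\item[(i)] If $\theta$ is a diagram automorphism, the expansion method is complete:
it produces free generators for all invariant tensors (Theorem~\ref{thm:free}).
This gives the most general CS action for each expansion of the AdS algebra in each
odd dimension (Theorem~\ref{thm:CS}).
\item[(ii)] For every other $\theta$, even finite generation fails. One semigroup,
which admits an invertible metric, is a counterexample for all these $\g$ and
$\theta$, both for invariant tensors and for Casimir operators
(Theorem~\ref{thm:wild} and Corollary~\ref{cor:cas}).
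\item[(iii)] For the AdS algebra in even dimensions, the invariants are governed by
a ring that does not depend on $D$, and an explicit linear condition on the
semigroup decides whether they are freely generated (Theorems~\ref{thm:even}
and~\ref{thm:crit}).
\end{enumerate}

The proof of (i) uses Kostant's slice~\cite{Kos63}, an idea taken from
Refs.~\cite{Rai92,Mac19}. As for (ii), \emph{nilpotent} Lie algebras with infinitely
generated Casimir operators have long been known~\cite{Dix96}, as a consequence of
Nagata's counterexample to Hilbert's fourteenth problem~\cite{Nag59}. We borrow
three ideas from that subject: a prime ideal whose branches reproduce a
configuration of points~\cite{Rob85}, nine points on a cubic~\cite{Ste97}, and a
length count in the manner of Huneke~\cite{Hun87}.

Section~\ref{sec:S} fixes the notation. Section~\ref{sec:inv} proves the
completeness theorem and reduces the remaining cases to $\mathfrak{sl}(2)$.
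Section~\ref{sec:wild} constructs the semigroup in (ii). The AdS algebra in even
dimensions is treated in section~\ref{sec:even}, Casimir operators in
section~\ref{sec:cas}, and CS actions in section~\ref{sec:CS}. We close with some
comments in section~\ref{sec:com}.

\section{The $S$-Expansion Procedure}
\label{sec:S}

Let $\g=V_0\oplus V_1$ be semisimple, with $[V_p,V_q]\subset V_{p+q}$ and indices
taken modulo~2. We allow $V_1=0$. Let $S=S_0\cup S_1$ be a finite abelian semigroup
with $S_pS_q\subset S_{p+q}$, and let $\cA_p$ be the vector space with basis $S_p$.
An element of $S_0\cap S_1$ is counted once in each space. If the $0_S$-reduction is
imposed, we set $0_S=0$. Then $\cA=\cA_0\oplus\cA_1$ is a commutative
$\mathbb Z_2$-graded algebra, and the resonant algebra of Ref.~\cite{Iza06} is
\begin{equation}
\fG=(V_0\otimes\cA_0)\oplus(V_1\otimes\cA_1).
\end{equation}
We put $d_p=\dim\cA_p$. For a $\theta$-stable subspace $U\subset\g$ we write
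$U[\cA]=(U\otimes\cA)\cap\fG$.

\emph{Throughout, $\cA$ is assumed to have a unit.} For the AdS algebra this means
that $\fG$ contains a Lorentz algebra under which all generators transform in the
usual way. The assumption holds if $S_0$ contains an identity of $S$. It also holds
if the form $m(x,y)=\alpha(xy)$ is nondegenerate for some linear function $\alpha$
on $\cA$. Indeed, there is then a $u$ with $\alpha(ux)=\alpha(x)$ for all $x$, and
$m(uy-y,x)=0$ gives $uy=y$. Our general theorems apply to any finite-dimensional
unital $\cA$, whether or not it comes from a semigroup.

A symmetric invariant tensor is equivalent to an invariant polynomial
$F(X)=\langle X\cdots X\rangle$, $X\in\fG$. These polynomials form a graded ring
$\cI(\fG)$. We call it \emph{free} if it has finitely many algebraically independent
homogeneous generators. Freeness and finite generation are unaffected by
complexification, so we work over $\CC$ until section~\ref{sec:CS}.

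The ring $\cI(\g)$ has free generators $P_1,\dots,P_r$, which can be chosen with
$P_j\circ\theta=(-1)^{\epsilon_j}P_j$. Evaluating them with the product of $\cA$
gives
\begin{equation}
P_j(X)\in\cA_{\epsilon_j},\qquad X\in\fG .
\label{eq:P}
\end{equation}
The components of $P_j(X)$ are invariant. They are the expanded tensors of
Ref.~\cite{Iza06}.

The primitive idempotents of $\cA_0$ split $\cA$ into blocks. Accordingly $\fG$
splits into a direct sum and $\cI(\fG)$ into a tensor product. In a single block,
$\cA_0=\CC\oplus\fm_0$ with $\fm_0$ nilpotent, and there are two possibilities.
If some odd element $u$ is invertible, we can divide it by a square root of $u^2$ in
$\cA_0$ to get $u^2=1$. Setting $u=1$ then shows that $\fG\simeq\g\otimes\cA_0$.
Otherwise $\fm=\fm_0\oplus\cA_1$ is a nilpotent ideal, and we call $\cA$
\emph{local}. In the local case a bar denotes reduction modulo $\fm$. We then have
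$\fG=V_0\oplus\fN$, where the nilpotent ideal $\fN$ is the kernel of
$X\mapsto\bar X$.

\section{Invariant Tensors for $S$-Expanded Lie Algebras}
\label{sec:inv}

The automorphism $\theta$ preserves some Cartan subalgebra $\mathfrak h$ and some
system of simple roots (see chapter~8 of Ref.~\cite{Kac90}). The Chevalley
generators can be normalized so that
\begin{equation}
\theta(e_i)=\pm e_{\theta(i)},\qquad \theta(f_i)=\pm f_{\theta(i)},
\label{eq:signs}
\end{equation}
with the lower sign occurring only when $\theta(i)=i$. We say that $\theta$ is a
\emph{diagram automorphism} if these choices can be made with no lower sign at all.
The identity is one example.

For the AdS algebra with $V_0=\so(D-1,1)$, the map $\theta$ is conjugation by a
reflection. If $D=2n+1$, this is the diagram automorphism of $\so(2n+2)$ that
exchanges the two spinor nodes. If $D=2n$, it is not a diagram automorphism, because
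the Dynkin diagram of $\so(2n+1)$ has no symmetry.

\subsection{Diagram automorphisms}

\begin{theorem}\label{thm:free}
If $\theta$ is a diagram automorphism, then $\cI(\fG)$ is freely generated by the
components of $P_j(X)\in\cA_{\epsilon_j}$, $j=1,\dots,r$.
\end{theorem}

\begin{proof}
Let $(e,h,f)$ be the principal $\mathfrak{sl}(2)$ triple with $e=\sum_ie_i$ and
$h\in\mathfrak h$. It is fixed by $\theta$. Let $\g^f$ be the centralizer of $f$.
By Kostant's theorem~\cite{Kos63}, $\g=[\g,e]\oplus\g^f$, and the map
\begin{equation}
\g^f\to\CC^r,\qquad y\mapsto\bigl(P_1(e+y),\dots,P_r(e+y)\bigr)
\end{equation}
has a polynomial inverse. The map and its inverse intertwine $\theta$ with the signs
$(-1)^{\epsilon_j}$. Evaluated with coefficients in $\cA$, they therefore give
mutually inverse polynomial maps between $\g^f[\cA]$ and
$\bigoplus_j\cA_{\epsilon_j}$.

Hence, given $F\in\cI(\fG)$, there is exactly one polynomial $\Phi$ in the
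components of the $P_j$ that agrees with $F$ on $e+\g^f[\cA]$. Both summands of
$\g=[\g,e]\oplus\g^f$ are $\theta$-stable and $e\in V_0$, so
$\fG=[\fG,e]\oplus\g^f[\cA]$. The map $(\xi,y)\mapsto\exp(\ad\xi)(e+y)$ is thus a
submersion at the origin. The invariant $F-\Phi$ vanishes on its image, which
contains an open set, and so $F=\Phi$.
\end{proof}

\subsection{The expansions of $\mathfrak{sl}(2)$}

For the rest of this section $\cA$ is local. The simplest case with a lower sign in
eq.~(\ref{eq:signs}) is the algebra $\fS$ of matrices
\begin{equation}
\begin{pmatrix}p&z\\ w&-p\end{pmatrix},\qquad p\in\cA_0,\quad z,w\in\cA_1 .
\end{equation}
Let $\cR=\cI(\fS)$, and write
\begin{equation}
p=t+y,\qquad p^2+zw=t^2+\nu,\qquad \pi=t\,(1+\nu/t^2)^{1/2},
\label{eq:pi}
\end{equation}
with $t\in\CC$ and $y,\nu\in\fm_0$. The binomial series for $\pi$ terminates. The
quantities $t$, $\nu$ and $\pi$ are invariant, and $\pi=p$ on diagonal matrices.

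The conjugates of diagonal matrices fill an open set, since
$\ad\mathrm{diag}(1,-1)$ is invertible on off-diagonal matrices. Every $F\in\cR$
therefore equals $\phi(\pi)$, where $\phi(p)=F(p,0,0)$. It follows that
\begin{equation}
\cR=\CC[p,z,w]\cap\CC[\pi]=\CC[p,z,w]\cap\CC[t,t^{-1},\nu],
\label{eq:R}
\end{equation}
where brackets denote polynomials in the components of their arguments.

Suppose now that $\fm_0\fm=0$, so that $\nu=2ty+zw$. Let $\mathcal Y\subset\fm_0$ be
the Zariski closure of the set of products $zw$, and let $\fP$ be its prime ideal.
Denote by $\fP^{(k)}$ the ideal of polynomials whose derivatives of order less than
$k$ vanish on $\mathcal Y$. For $k\le0$ this is the whole ring $\CC[\nu]$. For $k>0$
it is the $k$th symbolic power of $\fP$, by the Zariski--Nagata theorem
(Theorem~3.14 of Ref.~\cite{Eis95}).

\begin{lemma}\label{lem:rees}
If $\fm_0\fm=0$, then $\cR=\bigoplus_{k\in\mathbb Z}t^{-k}\fP^{(k)}$. If this ring
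is finitely generated, then $\fP^{(2k)}=(\fP^{(k)})^2$ for some $k\ge1$.
\end{lemma}

\begin{proof}
The scaling $(t,y)\to(ct,y/c)$ fixes $\nu$. A sum $\sum_kt^{-k}\Phi_k(\nu)$ is
therefore a polynomial in $p,z,w$ only if each term is. By Taylor's formula,
$\Phi(zw+2ty)$ is divisible by $t^k$ exactly when $\Phi\in\fP^{(k)}$. This proves
the first claim.

Suppose that $\cR$ is generated over $\CC[t,\nu]$ by finitely many elements
$t^{-k_i}\Phi_i$ with $k_i>0$. Then its part with $k\ge0$ is generated over
$\CC[\nu]$ by the $t^{-j}\Phi_i$ with $1\le j\le k_i$. A finitely generated
$\mathbb N$-graded algebra has a Veronese subalgebra generated in degree one, and
this gives the second claim.
\end{proof}

\subsection{Reduction to $\mathfrak{sl}(2)$}

Suppose that the lower sign occurs in eq.~(\ref{eq:signs}) for $i=i_0$. Put
\begin{equation}
\mathfrak l=\mathfrak h\oplus\CC e_{i_0}\oplus\CC f_{i_0}
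=\mathfrak z\oplus\mathfrak{sl}(2),\qquad \ft=\mathfrak h\cap V_0,
\end{equation}
where $\mathfrak z$ is the center of $\mathfrak l$. Then
$\fL=\mathfrak l[\cA]=\mathfrak z[\cA]\oplus\fS$, so that $\cR\subset\cI(\fL)$.
Let $\mathfrak q$ be the sum of the remaining root spaces, and split
$\fN=\fN_{\mathfrak l}\oplus\fN_{\mathfrak q}$ accordingly. For $x\in\ft$ let
$\Delta(x)$ be the determinant of $\ad x$ on $\mathfrak q$.

\begin{lemma}\label{lem:nf}
Let $X\in\ft\oplus\fN$ with $\Delta(\bar X)\neq0$. There is a unique
$\xi\in\fN_{\mathfrak q}$ such that $Y(X)=\exp(\ad\xi)X$ lies in $\fL$. It depends
polynomially on $X$ and $1/\Delta(\bar X)$. For $\phi\in\cI(\fL)$, the function
$\phi(Y(X))$ is invariant under $\ft\oplus\fN$.
\end{lemma}

\begin{proof}
The condition on $\xi$ can be written as
\begin{equation}
\xi=(\ad\bar X)^{-1}\,\mathrm{pr}_{\mathfrak q}
\bigl(\exp(\ad\xi)X-[\xi,\bar X]\bigr).
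\end{equation}
Changing $\xi$ at order $\fm^k$ changes the right-hand side at order $\fm^{k+1}$.
The solution is therefore unique and is reached after finitely many iterations.
Uniqueness also gives the invariance under $\ft$.

Working order by order in $\fm$, any element of $\exp\fN$ factors as
$\exp\eta\,\exp\zeta$ with $\eta\in\fN_{\mathfrak q}$ and
$\zeta\in\fN_{\mathfrak l}$. If $X'$ is conjugate to $X$ under $\exp\fN$, we thus
have $Y(X')=\exp(\ad\eta)\exp(\ad\zeta)Y(X)$. Since $\exp(\ad\zeta)Y(X)$ already
lies in $\fL$, uniqueness forces $\eta=0$. Hence $\phi(Y(X'))=\phi(Y(X))$.
\end{proof}

\begin{lemma}\label{lem:red}
Let $\cA$ be local and let $\theta$ not be a diagram automorphism. If $\cI(\fG)$ is
finitely generated, then so is $\cR$.
\end{lemma}

\begin{proof}
Let $x_0\in\ft$ be the element on which the simple root $i_0$ vanishes and all other
simple roots equal~1. Its centralizer in $\g$ is $\mathfrak l$, so
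$\Delta(x_0)\ne0$. Its centralizer in the reductive algebra $V_0$ is $\ft$, so $\ft$
is a Cartan subalgebra of $V_0$ and $x_0$ is regular in $V_0$.

Restriction to $x_0+\fS$ defines a homomorphism $\cI(\fG)\to\cR$. We claim that its
composition with $\cR\to\cR/t\cR$ is onto. This suffices, because $\cR$ is graded
and is therefore generated by $t$ and by homogeneous lifts of generators of
$\cR/t\cR$.

Let $K$ be the connected group of $V_0$ and $W$ its Weyl group. Given $\phi\in\cR$,
choose $N$ so that $\Delta(\bar X)^N\phi(Y(X))$ is a polynomial on $\ft\oplus\fN$.
Choose a polynomial $g$ on $\ft$ that equals $\Delta(x_0)^{-N}$ at $x_0$ and
vanishes at the other points of the free orbit $Wx_0$. Sum the translates of
\begin{equation}
g(\bar X)\,\Delta(\bar X)^N\,\phi(Y(X))
\end{equation}
over representatives of $W$ in $K$. By Lemma~\ref{lem:nf}, the result $\Psi$ is
invariant under $\fN$ and under the normalizer $N_K(\ft)$.

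Let $\delta$ be the discriminant of $V_0$. The set $\delta\ne0$ of regular
semisimple elements is isomorphic to $K\times_{N_K(\ft)}\ft_{\rm reg}$. Hence $\Psi$
extends to a $K$-invariant regular function on $\{X\in\fG:\delta(\bar X)\ne0\}$.
The extension is $\fN$-invariant, because $\exp\fN$ preserves $\bar X$ and is
normalized by $K$. For large $M$, the function
$F=(\delta(\bar X)/\delta(x_0))^M\Psi$ thus belongs to $\cI(\fG)$.

On the subset $t=0$ of $x_0+\fS$ we have $\bar X=x_0$. Only one term of $\Psi$
survives there, and $F=\phi$. An element of $\cR$ that vanishes at $t=0$ lies in
$t\cR$, so the claim follows.
\end{proof}

\section{$S$-Expansions with Infinitely Generated Invariants}
\label{sec:wild}

By Lemmas~\ref{lem:rees} and~\ref{lem:red}, it is enough to find a semigroup for
which $\fP^{(2k)}\ne(\fP^{(k)})^2$ for all $k\ge1$. We choose the multiplication law
so that a general section of $\mathcal Y$ is a space curve passing nine times
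through one point.

\subsection{Semigroup $S_{24}$}

The semigroup $S_{24}$ consists of an identity $1$, a zero $0_S$, seven odd elements
$\lambda_*$ and $\lambda_j$ ($j=0,1,2,3,6,9$), and the fifteen distinct even
elements
\begin{gather}
\lambda_*^2,\qquad \lambda_*\lambda_j\quad(j=0,1,2,3,6,9),
\label{eq:row1}\\
\lambda_0^2,\quad
\lambda_0\lambda_2=\lambda_1^2,\quad
\lambda_0\lambda_3=\lambda_1\lambda_2,\quad
\lambda_0\lambda_6=\lambda_3^2,\quad
\lambda_0\lambda_9=\lambda_3\lambda_6,
\label{eq:row2}\\
\lambda_1\lambda_9,\qquad\lambda_2\lambda_9,\qquad\lambda_3\lambda_9 .
\label{eq:row3}
\end{gather}
The product is commutative, and all other products of two elements different from
$1$ equal $0_S$. It is associative, because every product of three such elements is
$0_S$. We place $1$ in $S_0$, place $0_S$ in both $S_0$ and $S_1$, and impose the
$0_S$-reduction. The algebra $\cA$ is then local, with $\fm_0\fm=0$.

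Let $x_1,x_2,x_3$ be the coordinates on $\fm_0=\CC^{15}$ along the
elements~(\ref{eq:row3}). Let $\KK$ be the algebraic closure of the field of
rational functions of the other twelve coordinates. The generic fiber of
$\mathcal Y$ over these twelve coordinates is a subvariety $\Gamma\subset\KK^3$. In
characteristic zero, localization and field extension preserve radical ideals and
commute with products and symbolic powers. Thus $\fP^{(k)}$ extends to the $k$th
symbolic power of the ideal of $\Gamma$.

To compute $\Gamma$, put $z=a+ib$ and $w=a-ib$, so that $zw=a^2+b^2$. For general
$z,w$, a rescaling $(z,w)\to(cz,w/c)$ sets the component $b_*$ to zero. The
coordinates along~(\ref{eq:row1}) are then $a_*^2$ and $2a_*a_j$. They fix $a$ up to
sign, so $a^2$ is constant on the fiber and can be removed by a translation. The
coordinates along~(\ref{eq:row2}) now equate
\begin{equation}
b_0^2,\quad 2b_0b_2+b_1^2,\quad 2b_0b_3+2b_1b_2,\quad
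2b_0b_6+b_3^2,\quad 2b_0b_9+2b_3b_6
\end{equation}
to five algebraically independent constants, and $x_j=2b_9b_j$.

The sign of $b$ is immaterial, and rescaling $b$ only dilates $\Gamma$. We may
therefore take $b_0=-1/2$. With $s=b_1$ we find
\begin{equation}
b_2=s^2-c_2,\quad b_3=2sb_2-c_3,\quad b_6=b_3^2-c_6,\quad b_9=2b_3b_6-c_9,
\end{equation}
where $c_2,c_3,c_6,c_9\in\KK$ are algebraically independent over $\CC$. Each $b_j$
has degree $j$ in $s$, and $\Gamma$ is the polynomial curve
\begin{equation}
x(s)=2b_9(s)\,v(s),\qquad v(s)=\bigl(s,\,b_2(s),\,b_3(s)\bigr).
\label{eq:curve}
\end{equation}

The components of $v$ are linearly independent and have no common zero. Hence $v$
parametrizes birationally an irreducible cubic $E(x)=0$ in the projective plane.
Let $s_\pm$ be the two roots of $2c_2s^2-c_3s-2c_2^2$. Using $s_+s_-=-c_2$ and
$s_++s_-=c_3/(2c_2)$, one finds
\begin{equation}
v(s_+)=\varrho\,v(s_-),\qquad \varrho=\frac{s_+}{s_-},\qquad
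\varrho+2+\varrho^{-1}=-\frac{c_3^2}{4c_2^3}.
\label{eq:node}
\end{equation}
So $s_\pm$ are the parameters of the only singular point of the cubic, and $\varrho$
is not a root of unity.

Let $\KK_0$ be the algebraic closure of $\CC(c_2,c_3,c_6)$ in $\KK$. The roots
$s_1,\dots,s_9$ of $b_9$ lie outside $\KK_0$, because $c_9$ does. Since $db_9/ds$
has coefficients in $\KK_0$, these roots are simple. They also differ from
$s_\pm\in\KK_0$. By eq.~(\ref{eq:curve}), $\Gamma$ has exactly nine branches at the
origin, all of them smooth. Their tangent directions $q_i=[v(s_i)]$ are distinct
smooth points of the cubic.

\begin{lemma}\label{lem:cubic}
A form $G(x)$ of degree at most $3k$ that vanishes to order at least $k$ at
$q_1,\dots,q_9$ is a constant multiple of $E^k$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. The polynomial $G(v(s))$ has degree at
most $9k$ and is divisible by $b_9^k$. Hence $G(v(s))=\kappa\,b_9(s)^k$ with
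$\kappa\in\KK$. If $\kappa\ne0$, then $G$ has degree $3k$, and eq.~(\ref{eq:node})
gives
\begin{equation}
\left(\frac{\gamma_+-c_9}{\gamma_--c_9}\right)^k=\varrho^{3k},\qquad
\gamma_\pm=2b_3(s_\pm)b_6(s_\pm)\in\KK_0 .
\end{equation}
Since $\varrho\in\KK_0$ and $c_9$ is transcendental over $\KK_0$, this requires
$\gamma_+=\gamma_-$. Then $\varrho^{3k}=1$, which is false. Thus $\kappa=0$ and $E$
divides $G$. The quotient satisfies the hypothesis with $k-1$ in place of $k$, and
we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:count}
For the semigroup $S_{24}$ we have $\fP^{(2k)}\neq(\fP^{(k)})^2$ for every $k\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal O=\KK[[x_1,x_2,x_3]]$, with maximal ideal $\mathfrak n$, and let
$\mathfrak p_1,\dots,\mathfrak p_9$ be the ideals of the nine branches. The
extension of $\fP^{(k)}$ to $\mathcal O$ is
$\mathfrak a_k=\bigcap_i\mathfrak p_i^k$. We must show that
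$\mathfrak a_{2k}\ne\mathfrak a_k^2$.

Take a linear form $\ell$ that vanishes at no $q_i$. It is not a zero divisor on the
one-dimensional ring $\mathcal O/\mathfrak a_{2k}$, and it is a local parameter on
each branch. Along each branch this ring has generic length $\binom{2k+1}{2}$. By
the additivity of multiplicities,
\begin{equation}
\dim_\KK\mathcal O/(\mathfrak a_{2k},\ell)=9\binom{2k+1}{2}=18k^2+9k .
\label{eq:len1}
\end{equation}

Each $\mathfrak p_i$ is generated by two series whose linear parts define the point
$q_i$. The lowest-degree term of an element of $\mathfrak p_i^k$ therefore vanishes
to order at least $k$ at $q_i$. Lemma~\ref{lem:cubic} gives
$\mathfrak a_k\subset(E^k)+\mathfrak n^{3k+1}$, and hence
\begin{equation}
\mathfrak a_k^2\subset(E^{2k})+E^k\mathfrak n^{3k+1}+\mathfrak n^{6k+2}.
\end{equation}
Modulo $\ell$, the right-hand side is a homogeneous ideal in two variables. It is
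zero in degrees below $6k$, has dimension $1$ in degree $6k$, and has dimension
$3k+2$ in degree $6k+1$. Therefore
\begin{equation}
\dim_\KK\mathcal O/(\mathfrak a_k^2,\ell)\ge\binom{6k+3}{2}-1-(3k+2)=18k^2+12k ,
\end{equation}
which exceeds~(\ref{eq:len1}).
\end{proof}

\subsection{Semigroup $S_{47}$}

We now enlarge $S_{24}$ so that it admits an invertible metric. For each of its 23
nonzero elements $\mu$, adjoin an element $\mu^\vee$ of the same parity. For
$\lambda\in S_{24}$ define
\begin{equation}
\lambda\,\mu^\vee=
\begin{cases}
\chi^\vee&\text{if }\lambda\chi=\mu\text{ for some }\chi\in S_{24},\\
0_S&\text{otherwise,}
\end{cases}
\end{equation}
and let the product of two new elements be $0_S$. The
list~(\ref{eq:row1})--(\ref{eq:row3}) shows that $\chi$ is unique when it exists.
This is the multiplication law of $\cA\oplus\cA^*$, with the dual module $\cA^*$ as
an ideal of square zero, written in dual bases. It is therefore associative. We call
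the resulting semigroup $S_{47}$.

Take $\alpha_\gamma=1$ for the even element $1^\vee$ and $\alpha_\gamma=0$ for all
others. The metric in eq.~(\ref{eq:quad}) then pairs each $\mu$ with $\mu^\vee$ and
has no other entries. It is invertible on the 46 nonzero elements.

\begin{theorem}\label{thm:wild}
Let $\g$ be semisimple and suppose that $\theta$ is not a diagram automorphism. For
the $0_S$-reduced resonant expansion of $\g$ by $S_{24}$ or by $S_{47}$, the ring
$\cI(\fG)$ is not finitely generated.
\end{theorem}

\begin{proof}
For $S_{24}$, combine Lemmas~\ref{lem:rees}, \ref{lem:red} and~\ref{lem:count}.
The inclusion and the projection in $\cA\to\cA\oplus\cA^*\to\cA$ induce Lie algebra
homomorphisms $\fG_{24}\to\fG_{47}\to\fG_{24}$ whose composition is the identity.
The restriction $\cI(\fG_{47})\to\cI(\fG_{24})$ is therefore onto, and
$\cI(\fG_{47})$ cannot be finitely generated.
\end{proof}

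\section{$S$-Expansions of the anti-de~Sitter Algebra in Even Dimensions}
\label{sec:even}

Let $\g$ be the AdS algebra in $D=2n\ge4$. Regard $X\in\fG$ as a matrix of size
$D+1$ with entries in $\cA$, and let $X_L\in V_0\otimes\cA_0$ be its Lorentz part.
Define $\sigma_j(X)\in\cA_0$ by
\begin{equation}
\det(\xi-X)=\sum_{j=0}^n(-1)^j\sigma_j(X)\,\xi^{D+1-2j},
\end{equation}
and normalize the Pfaffian so that $(\Pf X_L)^2=\sigma_n(X_L)$. When $\cA$ is local
we imitate eq.~(\ref{eq:pi}) and put
\begin{equation}
\tau=\Pf\bar X,\qquad \Pi=\tau\,(\sigma_n/\tau^2)^{1/2}\in\cA_0 .
\end{equation}
Both quantities are invariant, and $\Pi$ is a polynomial in $X$ and $1/\tau$.

\begin{theorem}\label{thm:even}
Let $\cA$ be local, and let $\sigma^M$ run over the monomials in the components of
$\sigma_1,\dots,\sigma_{n-1}$. The elements of $\cI(\fG)$ are exactly the finite
sums
\begin{equation}
F=\sum_M\sigma^M\phi_M(\Pi)
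\label{eq:F}
\end{equation}
in which every polynomial $\phi_M$ satisfies $\phi_M(\pi)\in\cR$. The $\phi_M$ are
unique. Thus $\cI(\fG)$ is a polynomial ring in $(n-1)d_0$ variables over $\cR$.
\end{theorem}

\begin{proof}
Let $F$ be invariant. Apply Theorem~\ref{thm:free}, with $\theta$ the identity, to
$V_0\otimes\cA_0$. On this subalgebra $\Pi=\Pf X_L$, so the restriction of $F$ has
the form~(\ref{eq:F}) for unique polynomials $\phi_M$. The conjugates of
$V_0\otimes\cA_0$ fill an open subset of $\fG$, because $[x,V_1]=V_1$ for any
$x\in V_0$ with nonzero Pfaffian. Hence eq.~(\ref{eq:F}) holds wherever $\tau\ne0$.
It remains to decide which sums~(\ref{eq:F}) are polynomials on $\fG$.

Here $i_0$ is the short simple root, and $\mathfrak l=\so(2)^{n-1}\oplus\so(3)$.
We first show that it is enough to test polynomiality on $\fL$. Write the sum as
$\tau^{-N}G$ with $G\in\cI(\fG)$ and $N\ge1$, and suppose that its restriction to
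$\fL$ is a polynomial. Then $G$ vanishes on $\fL\cap\{\tau=0\}$. At a general point
of the hypersurface $\tau=0$, the $D\times D$ matrix $\bar X$ has a two-dimensional
kernel and $D-2$ distinct nonzero eigenvalues. Such an $\bar X$ is conjugate to a
point of $\ft$ with $\Delta\ne0$, so $X$ is conjugate to a point of $\fL$ by
Lemma~\ref{lem:nf}. Thus $G$ vanishes on the hypersurface. The Pfaffian is
irreducible, so $\tau$ divides $G$, and we can lower $N$ until it is zero.

An element of $\fL$ is given by $\mu_1,\dots,\mu_{n-1}\in\cA_0$ and $Y\in\fS$. With
these coordinates suitably normalized, $\sigma_j$ is the $j$th elementary symmetric
function of $\mu_1^2,\dots,\mu_{n-1}^2$ and $\pi(Y)^2$, and
\begin{equation}
\Pi=u\,\pi(Y)=\pi(uY),\qquad u=\mu_1\cdots\mu_{n-1}.
\end{equation}
If every $\phi_M(\pi)$ lies in $\cR$, the sum~(\ref{eq:F}) is therefore a polynomial
on $\fL$, and hence on $\fG$.

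Conversely, suppose that the sum is a polynomial. Consider a point of $\fL$ where
$Y=0$ and the $\mu_i$ are numbers with distinct nonzero squares. Near this point
$(\sigma_1,\dots,\sigma_{n-1},uY)$ are holomorphic coordinates, since their Jacobian
consists of a Vandermonde block and multiplication by $u$. By giving the $\sigma_j$
finitely many fixed values we can isolate each coefficient $\phi_M(\pi)$, which is
thus holomorphic near the origin of $\fS$. Its only possible denominator is a power
of $t$, so it is a polynomial. By eq.~(\ref{eq:R}) it lies in $\cR$.
\end{proof}

We can now decide when $\cI(\fG)$ is free. Let $\cJ\subset\cA_0$ be the ideal
spanned by products of two odd elements. Choose a basis $\{\alpha_i,\beta_j\}$ of
$\cA_0^*$ in which the $\alpha_i$ span the functions that vanish on $\cJ$.

\begin{theorem}\label{thm:crit}
Let $D=2n\ge4$, with $\cA$ not necessarily local. The ring $\cI(\fG)$ is free if and
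only if
\begin{equation}
\cJ=z\cA_1+w\cA_1\quad\text{for some }z,w\in\cA_1 .
\label{eq:crit}
\end{equation}
In that case it has $nd_0$ free generators: the components of
$\sigma_1,\dots,\sigma_{n-1}$, the $\alpha_i(\Pf X_L)$ and the $\beta_j(\sigma_n)$.
\end{theorem}

\begin{proof}
A graded ring of invariants is free exactly when its minimal number of generators
equals its transcendence degree. Both numbers add under tensor products, so we may
work with a single block. If the block has an invertible odd element, then
eq.~(\ref{eq:crit}) holds with $\cJ=\cA_0$, and the claim is Theorem~\ref{thm:free}
for $\g\otimes\cA_0$.

Let $\cA$ be local. Modulo $\cJ$ we have $\Pi\equiv\Pf X_L$ and $\pi\equiv p$. By
Theorem~\ref{thm:even}, it is enough to compare $\cR$ with the subring $\cR'$
generated by the $d_0$ invariants
\begin{equation}
\alpha_i(p),\qquad \beta_j(p^2+zw).
\label{eq:gens}
\end{equation}
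We may take $\alpha_1(p)=t$. All components of $\nu$ lie in $\cR'$, so
eq.~(\ref{eq:R}) gives $\cR'\subset\cR\subset\cR'[1/t]$. The last ring contains the
$d_0$ algebraically independent components of $\pi$. Hence the
invariants~(\ref{eq:gens}) are algebraically independent, and $\cR$ has
transcendence degree $d_0$.

A linear invariant vanishes on $[\fS,\fS]=\{p\in\cJ\}$, so it is a combination of
the $\alpha_i(p)$. Every nonzero combination of the $\beta_j(p^2+zw)$ depends on $z$
and $w$, so it is not a polynomial in linear invariants. The
invariants~(\ref{eq:gens}) are thus part of a minimal generating set. Consequently
$\cR$ is free if and only if $\cR=\cR'$.

Consider the $d_0-1$ invariants~(\ref{eq:gens}) other than $t$. If they satisfy a
nontrivial relation $G=0$ on the hyperplane $t=0$, then $G/t$ lies in $\cR$ but not
in $\cR'$. If they satisfy none, an element of $\cR'$ that vanishes at $t=0$ lies in
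$t\cR'$, and $\cR\subset\cR'[1/t]$ gives $\cR=\cR'$. By the Jacobian criterion, the
second case occurs exactly when the map
\begin{equation}
(y,z,w)\mapsto\bigl(y\bmod\cJ,\ \beta_j(y^2+zw)\bigr)
\end{equation}
is a submersion at some point. This means that $y\cJ+z\cA_1+w\cA_1=\cJ$ there. Since
$y$ is nilpotent, Nakayama's lemma shows that this is equivalent to
eq.~(\ref{eq:crit}).
\end{proof}

Condition~(\ref{eq:crit}) holds whenever $\cA_1$ is generated over $\cA_0$ by two
elements. This covers the SSEP algebra and the generalized Poincar\'e algebras, for
which $\cA=\CC[\lambda]/(\lambda^N)$.

For a simple example where it fails, take three odd elements with six distinct
nonzero products and vanishing triple products. Then $\fm_0$ is the space of
symmetric $3\times3$ matrices, and $\mathcal Y$ is the hypersurface of singular
ones. Lemma~\ref{lem:rees} and Theorem~\ref{thm:even} give exactly one additional
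generator,
\begin{equation}
\tau^{-1}\det\nolimits_{3\times3}\,(\sigma_n-\tau^2).
\end{equation}
This invariant tensor has rank $5n$ and is not a polynomial in the expanded tensors
and $\tau$.

\section{Casimir Operators for $S$-Expanded Lie Algebras}
\label{sec:cas}

Suppose that the constants $\alpha_\gamma$ in eq.~(\ref{eq:quad}) can be chosen so
that the metric is nondegenerate on each of $\cA_0$ and $\cA_1$. If $k_{AB}$ is the
Killing metric of $\g$, then $k_{AB}m_{\alpha\beta}$ is a nondegenerate invariant
form on $\fG$. With $m^{\alpha\beta}$ the inverse on each $\cA_p$, the substitution
\begin{equation}
X^{(A,\alpha)}\longrightarrow k^{AB}m^{\alpha\beta}\,\bm T_{(B,\beta)}
\label{eq:sub}
\end{equation}
identifies $\cI(\fG)$ with the invariants of the symmetric algebra of $\fG$.

Symmetrization maps these invariants bijectively onto the center of the enveloping
algebra and preserves leading terms~\cite{Dix96}. It therefore takes free generators
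to free generators. By Duflo's theorem~\cite{Duf77}, the center is moreover
isomorphic as a ring to the invariants of the symmetric algebra.
Theorems~\ref{thm:free}, \ref{thm:wild} and~\ref{thm:crit} now give the following.

\begin{corollary}\label{cor:cas}
Assume that the metric is invertible in the above sense.
\begin{enumerate}
\item[(a)] If $\theta$ is a diagram automorphism, the Casimir operators of $\fG$ are
freely generated by the symmetrized components of $P_1,\dots,P_r$ under the
substitution~(\ref{eq:sub}).
\item[(b)] If $\theta$ is not a diagram automorphism, the Casimir operators of the
$S_{47}$-expansion are not finitely generated.
\item[(c)] For the AdS algebra in even dimension $D\ge4$, the Casimir operators are
freely generated if and only if eq.~(\ref{eq:crit}) holds. The generators are then
obtained from those of Theorem~\ref{thm:crit} as in (a).
\end{enumerate}
\end{corollary}

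The operator~(\ref{eq:quad}) is the image of the quadratic invariant
$k_{AB}m_{\alpha\beta}X^{(A,\alpha)}X^{(B,\beta)}$ when $C^{AB}=k^{AB}$. The SSEP
and Maxwell algebras have $d_0=2$ and $d_1=1$, and so have $D$ free Casimir
operators for every $D\ge3$. For the Maxwell algebra in $D=4$ three of them are
quadratic and one is quartic, in agreement with Ref.~\cite{Sch72}.

In contrast, the $S_{47}$-expansion of $\so(3,2)$ has dimension
$6\cdot32+4\cdot14=248$. It has Casimir operators of arbitrarily high order that are
not polynomials in Casimir operators of lower order.

\section{The Most General Action for Chern--Simons Gravity in Odd Dimensions}
\label{sec:CS}

\subsection{The invariant tensor}

Let $\g=\so(D-1,2)$ with $D=2n+1\ge3$, and let $\cA$ be real. The ring $\cI(\g)$ is
freely generated by $\Tr X^2,\dots,\Tr X^{2n}$, which are even under $\theta$, and
by $\Pf X$, which is odd and has degree $n+1$. A CS action requires an invariant
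tensor of rank $n+1$. By Theorem~\ref{thm:free}, every such tensor can be written
uniquely as
\begin{equation}
\langle X^{n+1}\rangle=\alpha(\Pf X)+Q\bigl(\Tr X^2,\Tr X^4,\dots\bigr).
\label{eq:tensor}
\end{equation}
Here $\alpha$ is a linear function on $\cA_1$, and $Q$ is a polynomial in the
components of the traces, of total degree $n+1$ in $X$. In particular, $Q=0$ for
even $n$.

\subsection{The action}

Write the connection as $\bm A=\frac12\omega^{ab}\bm J_{ab}+e^a\bm P_a$. The
one-forms $\omega^{ab}$ take values in $\cA_0$, the $e^a$ take values in $\cA_1$,
and the AdS radius is absorbed in $e^a$. The curvature is
\begin{equation}
\bm F=\tfrac12\bigl(R^{ab}+e^ae^b\bigr)\bm J_{ab}+T^a\bm P_a ,
\end{equation}
where $R^{ab}$ and $T^a$ are given by the usual formulas with products taken in
$\cA$. The CS Lagrangian is the polynomial in $\bm A$ and $\mathrm d\bm A$ fixed, up
to an exact form, by $\mathrm dL=\langle\bm F^{n+1}\rangle$.

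\begin{theorem}\label{thm:CS}
Up to an exact form and the normalization of $\alpha$, every CS Lagrangian for $\fG$
in $D=2n+1$ dimensions is
\begin{equation}
L=\sum_{k=0}^n\frac{1}{2(n-k)+1}\binom nk\,
\alpha\Bigl(\epsilon_{a_1\cdots a_D}R^{a_1a_2}\cdots R^{a_{2k-1}a_{2k}}
e^{a_{2k+1}}\cdots e^{a_D}\Bigr)+L_Q ,
\label{eq:L}
\end{equation}
with $\mathrm dL_Q=Q(\Tr\bm F^2,\Tr\bm F^4,\dots)$. Different pairs $(\alpha,Q)$
give Lagrangians that do not differ by an exact form. The number of independent
couplings is $d_1$ for $D=4j+1$. For $D=4j-1$ it is $d_1$ plus the coefficient of
$q^j$ in $\prod_{i\ge1}(1-q^i)^{-d_0}$.
\end{theorem}

\begin{proof}
For the AdS algebra, the exterior derivative of
$\int_0^1\mathrm ds\,\epsilon\,(R+s^2ee)^ne$ is a nonzero multiple of
$\Pf\bm F$~\cite{Cha90,Zan05}. This is a polynomial identity, so it remains true
with coefficients in $\cA$. Performing the integral and using eq.~(\ref{eq:tensor})
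gives eq.~(\ref{eq:L}).

If $L$ is exact, its field equations $\langle\bm F^nY\rangle=0$, $Y\in\fG$, hold for
every connection. Take $\bm A=X\vartheta$, with $X\in\fG$ constant and $\vartheta$ a
one-form such that $(\mathrm d\vartheta)^n\ne0$. Then $\langle X^{n+1}\rangle=0$ for
all $X$, so $\alpha=0$ and $Q=0$. The number of couplings follows by counting
monomials in the free generators.
\end{proof}

There are thus $d_0+d_1$ couplings in $D=3$, $d_1$ in $D=5$, and $d_1+d_0(d_0+3)/2$
in $D=7$. In $2+1$ dimensions $Q$ is a linear function $\beta$ on $\cA_0$, and
\begin{equation}
L=\alpha\Bigl[\epsilon_{abc}\Bigl(R^{ab}e^c+\tfrac13e^ae^be^c\Bigr)\Bigr]
+\beta\Bigl[\omega^a{}_b\Bigl(\mathrm d\omega^b{}_a
+\tfrac23\omega^b{}_c\,\omega^c{}_a\Bigr)+2e_aT^a\Bigr].
\label{eq:L3}
\end{equation}
For the SSEP algebra, $\cA_0$ is spanned by two orthogonal idempotents and $d_1=1$.
In that basis eq.~(\ref{eq:L3}) is the three-parameter action of Ref.~\cite{Dia12},
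which is therefore the most general CS action with this gauge algebra. The count
$d_0+d_1=3$ also agrees with the three couplings found for each of the six algebras
in Ref.~\cite{Dur26}.

\section{Comments}
\label{sec:com}

Theorems~\ref{thm:free} and~\ref{thm:wild} show that three properties of a
semisimple algebra $\g=V_0\oplus V_1$ are equivalent: (i)~$\theta$ is a diagram
automorphism; (ii)~the expanded tensors generate all invariant tensors, for every
semigroup whose algebra has a unit; and (iii)~the invariant tensors are finitely
generated for every such semigroup. For the AdS algebra these properties hold
precisely in odd dimensions, which are those where CS actions exist.

The dichotomy also applies to non-relativistic expansions, where
$V_0=\so(D-1)\oplus\so(2)$. The fixed subalgebra of a diagram automorphism is
semisimple, and this $V_0$ is not. Theorem~\ref{thm:wild} therefore holds for these
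expansions in every dimension $D\ge3$.

Our results on invariant tensors need only a unit in $\cA$, while those on Casimir
operators also need an invertible metric. Without one, the adjoint and coadjoint
representations can differ, and we make no claim about the latter. We have not
considered superalgebras or decompositions into more than two subspaces.

\end{document}
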